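# Exact Reentrant Localization Boundaries in a Topological Anderson Insulator: Reflection Symmetry in a Su-Schrieffer-Heeger Quasicrystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Su-Schrieffer-Heeger (SSH) chain whose intracell and intercell hoppings have uniform parts $v,w$ and quasi-periodic amplitudes $V,W$. For reflection-symmetric modulations with $V\le v$ and $W\ge w$, we prove that the Lyapunov exponent vanishes somewhere on the spectrum if and only if $V\le W\le v+\sqrt{v^2-V^2}$. This locates both ends of a reentrant window exactly, for every irrational frequency and without a small parameter. The upper end is the transition to the topological Anderson insulator (TAI). The proof rests on four sign invariants of the complexified transfer matrix. We also show that, at a fixed ratio $W/V>1$, a fully localized trivial phase exists if and only if the reflection symmetry is broken. For the chain of Lu, Zhang and Xu, we prove that full localization is lost and regained at large $v$, and that the last delocalization point is exactly the TAI transition.

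## I. Introduction

Random disorder generically localizes every state of a one-dimensional chain [1], whereas a quasi-periodic modulation can produce a transition at finite strength [2]. In dimerized quasicrystals, a localized chain can even delocalize and then localize again as the modulation grows [3]. Avila's global theory [4] gives closed formulas for specially designed chains [5,6], but most evidence for such reentrance is numerical. Yildiz and Tanatar recently proved it for weakly coupled dimers in an on-site potential [7]. Their proof needs a sufficiently small parameter and does not identify the critical couplings.

Disorder can also drive a trivial insulator into a TAI [8–10]. Lu, Zhang and Xu [11] found numerically that the reentrant localization transition of an off-diagonal SSH quasicrystal follows the boundary of the TAI, or of its reentrant version (RTAI). Closely related results exist for the quasi-periodic Ising chain, which has the same single-particle equations. For a uniform field, Chandran and Laumann [12] found that the low-energy excitations change from critical to localized at the ordering transition, with analytic support from a triality at special couplings. Crowley, Laumann and Chandran [13] used a duality to show that, on the self-dual critical line, delocalization depends on the relative phase of the two modulations. To our knowledge, the localization boundaries at general couplings have not been derived.

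In this paper we derive them for the reflection-symmetric chain whenever at least one hopping function has a zero. The obstacle is that the transfer matrix contains two harmonics, so its complexified Lyapunov exponent has an intermediate branch with no known formula. We control this branch with discrete invariants. We then determine what changes when the symmetry is broken, as it is in Ref. [11]. Proofs are given in the Appendices.

## II. Model and Hamiltonian

Consider the infinite chain

$$H=\sum_m\left(v_m c^\dagger_{m,B}c_{m,A}+w_m c^\dagger_{m+1,A}c_{m,B}+\mathrm{H.c.}\right).\tag{1}$$

Let $\beta\in(0,1)$ be irrational and $\alpha=2\pi\beta$. Number the bonds consecutively and assign to bond $j$ the phase $x_j=\theta+j\alpha/2$. The hoppings are $t_{2m}=v_m=f(x_{2m})$ and $t_{2m+1}=w_m=g(x_{2m+1})$, where

$$f(x)=v+V\cos(x+\delta),\qquad g(x)=w+W\cos x,\tag{2}$$

with $v,w\ge0$ and $V,W>0$.

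We call the modulation *symmetric* if $\sin\delta=0$. Reflection about a bond then changes only the global phase $\theta$. The model of Ref. [11] is the nonsymmetric case $\delta=\pi\beta$, with $V=\Delta$, $W=\gamma\Delta$ and $\gamma>1$.

The eigenvalue equation $t_j\psi_{j+1}+t_{j-1}\psi_{j-1}=E\psi_j$ reads

$$t_j\begin{pmatrix}\psi_{j+1}\\ \psi_j\end{pmatrix}=B_j\begin{pmatrix}\psi_j\\ \psi_{j-1}\end{pmatrix},\qquad B_j=\begin{pmatrix}E&-t_{j-1}\\ t_j&0\end{pmatrix}.\tag{3}$$

The transfer matrix of one cell is $A/(w_0v_1)$, where

$$A(\theta)=B_2B_1=\begin{pmatrix}E^2-w_0^2&-Ev_0\\ Ev_1&-v_0v_1\end{pmatrix}.\tag{4}$$

Let $L(E)$ be the Lyapunov exponent per cell and $\Sigma$ the spectrum, which does not depend on $\theta$. The inverse of the largest localization length is

$$\Lambda=\min_{E\in\Sigma}L(E).\tag{5}$$

As in Refs. [7,11], we classify states by their exponent. The chain is *fully localized* if $\Lambda>0$. An energy $E\in\Sigma$ is *delocalized* if $L(E)=0$. It is *extended* (subcritical) if, in addition, $f$ and $g$ have no real zeros and the exponent stays zero under small imaginary shifts of $\theta$. We make no claim of pure point spectrum, which would require arithmetic conditions.

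## III. Topological phase transition

The geometric mean of $|f|$ is

$$\tilde v=\begin{cases}\frac12\left(v+\sqrt{v^2-V^2}\right),&V\le v,\\[2pt] V/2,&V\ge v.\end{cases}\tag{6}$$

The geometric mean $\tilde w$ of $|g|$ is the same function of $w$ and $W$. At $E=0$ the matrix (4) is diagonal, so $L(0)=|\ln(\tilde w/\tilde v)|$. The known zero-mode criterion [9,11] says that the chain is topological for $\tilde w>\tilde v$ and trivial for $\tilde w<\tilde v$. For $W\ge w$, the transition to the TAI or RTAI is therefore at $W=2\tilde v$.

Herman's method [14] gives, for every $\delta$ (see Appendix A),

$$L(E)\ge\ln\frac{\max(V,W)^2}{4\tilde v\tilde w}.\tag{7}$$

This standard bound is enough on the topological side.

**Proposition 1.** *For every $\delta$, if $W\ge w$ and $W\ge2\tilde v$, then $0\in\Sigma$ and*

$$\Lambda=L(0)=\ln\frac{W}{2\tilde v}.\tag{8}$$

The largest bulk localization length thus equals the decay length of the edge mode. This phase also has no spectral gap at $E=0$, as was noticed for the Ising chain [12,13].

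For the model of Ref. [11], take $v\ge w(1+\gamma^2)/(2\gamma^2)$, which covers both its TAI and RTAI regimes. Equation (8) gives $\Lambda=0$ at

$$\Delta_c=\frac{2\gamma v}{1+\gamma^2},\tag{9}$$

and $\Lambda>0$ for all $\Delta>\Delta_c$. The topological boundary found there is thus exactly the last point at which a delocalized energy exists.

## IV. Localization phase diagram and reentrant localization transition

Our main result shows that delocalization occupies whole parameter regions, and it sharpens Eq. (7) enough to locate their boundaries (see Appendices B and C).

**Theorem 1.** *Let the modulation be symmetric.*

*(a) For every real $E$,*

$$L(E)\ge\max\left\{\ln\frac{V}{2\tilde w},\ \ln\frac{W}{2\tilde v}\right\}.\tag{10}$$

*(b) If $(\tilde v-\tilde w)(W-V)\ge0$, then $\Lambda=0$. If the inequality is strict, $\Sigma$ has a central gap $(-E_g,E_g)$ and $L(\pm E_g)=0$.*

*(c) If the inequality in (b) is strict, $V<v$ and $W<w$, then all spectral energies near $\pm E_g$ are extended. They carry a positive fraction of the states.*

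For $W\ge w$ we have $\tilde w=W/2$. Part (a) then gives $\Lambda>0$ for $W<V$ and for $W>2\tilde v$, and part (b) covers every remaining value. Hence

$$\boxed{\ \text{for }W\ge w:\qquad \Lambda=0\iff V\le W\le2\tilde v.\ }\tag{11}$$

Neither boundary depends on $\beta$. The upper one is the topological transition, and the lower one lies inside the trivial phase when $V<v$. For all $w<V<v$, increasing $W$ therefore gives the sequence fully localized, delocalized, fully localized.

In the same way, for $V\ge v$ one has $\Lambda=0$ if and only if $W\le V\le2\tilde w$. If $v=w$, part (b) also covers the remaining square $V,W<v$. In that case the entire $V$–$W$ phase diagram is determined.

Table I shows an example in which all couplings are of order one. The bound (7) is negative throughout its third row, so Eq. (10) is needed there.

| Modulation strength | Topology | Localization |
|---|---|---|
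| $0<W\le0.6$ | topological for $W<0.6$ | $\Lambda=0$ |
| $0.6<W\le\sqrt{0.96}$ | trivial | not determined |
| $\sqrt{0.96}<W<1.2$ | trivial | $\Lambda\ge\ln(0.6/\tilde w)>0$ |
| $1.2\le W\le1.8$ | trivial for $W<1.8$ | $\Lambda=0$ |
| $W>1.8$ | RTAI | $\Lambda=\ln(W/1.8)>0$ |

*Table I. The symmetric chain with $w=1$, $v=1.3$ and $V=1.2$, so that $\tilde v=0.9$, at any irrational $\beta$.*

A reentrant window can also contain extended states. Consider the line

$$v=13-s,\quad w=13+s,\quad V=12-2s,\quad W=12+2s,\qquad |s|<6,$$

and put $R_\pm=\sqrt{25\pm22s-3s^2}$.

- For $0<s\le1$, we have $R_++R_-\le10$, so $2(\tilde v-\tilde w)=44s/(R_++R_-)-2s>0$.
- For $1\le s<6$, the condition $\tilde v\ge\tilde w$ reads $R_+\ge3s-1$, which is equivalent to $s\le3$.

Changing the sign of $s$ exchanges the two hoppings. By Theorem 1, the chain is fully localized exactly for $|s|>3$, and a positive fraction of its states is extended for $0<|s|<1$.

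## V. Broken reflection symmetry

For $W>V$, Theorem 1(b) forbids a fully localized trivial phase in the symmetric chain. Reference [11] reports such a phase, called III-a there. It is made possible by the offset $\delta$.

Fix $W=\gamma V$ with $\gamma>1$, and define $\ell\ge0$ by

$$\cosh\ell=\frac{|\gamma+e^{i\delta}|+|\gamma-e^{i\delta}|}{2\gamma}.\tag{12}$$

By the triangle inequality, $\ell>0$ exactly when $\sin\delta\ne0$. The following is proved in Appendix D.

**Theorem 2.** *Let $\sin\delta\neq0$.*

*(a) There is $c=c(\beta,\gamma,\delta)\in(0,1)$ such that the chain is trivial and $\Lambda\ge\ell/2$ whenever $w\le W\le cv$.*

*(b) Fix $W<w$. For all sufficiently large $v$, the whole spectrum is extended if $W<w/\cosh\ell$, and $\Lambda>0$ if $W>w/\cosh\ell$.*

Together, Theorems 1 and 2 give a dichotomy. **At fixed $\gamma>1$, a fully localized trivial phase exists if and only if $\sin\delta\ne0$.**

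For the model of Ref. [11] at large $v$, reentrance follows. The chain is fully localized for $w\le\gamma\Delta\le cv$, has a delocalized energy at $\Delta_c$, and is fully localized beyond $\Delta_c$. In the sense of part (b), its first localization threshold as $v\to\infty$ is

$$\Delta_*=\frac{2w}{|\gamma+e^{i\pi\beta}|+|\gamma-e^{i\pi\beta}|}<\frac w\gamma.\tag{13}$$

For $w=1$, $\gamma=2$ and $\beta=(\sqrt5-1)/2$, this is $\Delta_*\approx0.452$. The value $1/\gamma$ inferred numerically in Ref. [11] is therefore not the large-$v$ threshold.

## VI. Summary

We have found the exact boundaries of full localization in the reflection-symmetric SSH quasicrystal whenever one hopping function has a zero. They give a reentrant window of finite width that ends precisely at the TAI or RTAI transition. Breaking the symmetry leaves that end point in place, but allows full localization in the trivial phase with $W>V$. Momentum lattices, where each bond is set separately [10], could test both cases.

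Three questions are not settled here:

1. Inside the window (11), we prove delocalization at the gap edges but do not determine the fraction of delocalized states.
2. When both hopping functions are free of zeros, some parameters satisfy neither criterion of Theorem 1.
3. For $\delta=\pi\beta$, we do not decide whether $\Lambda$ vanishes on an interval below $\Delta_c$ (phase II-b of Ref. [11]) or is only small there.

## Appendix A: The complexified Lyapunov exponent

For real $E$ and a *height* $y$, define

$$G(E,y)=\lim_{n\to\infty}\frac1n\int_0^{2\pi}\ln\|A(\theta+iy+(n-1)\alpha)\cdots A(\theta+iy)\|\,\frac{d\theta}{2\pi}.$$

By Jensen's formula, the means of $\ln|f|$ and $\ln|g|$ at height $y$ are

$$I_f(y)=\max\{\ln\tilde v,\ \ln\tfrac V2+|y|\},\qquad I_g(y)=\max\{\ln\tilde w,\ \ln\tfrac W2+|y|\}.$$

The zeros of $f$ lie at heights $\pm y_f$, where $y_f=\ln(2\tilde v/V)$. Those of $g$ lie at $\pm y_g$, where $y_g=\ln(2\tilde w/W)$.

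Put $J=I_f+I_g$. Since $\det A=v_0v_1w_0^2$, the two exponents of $A$ sum to $2J$. Therefore

$$G\ge J,\qquad L(E)=G(E,0)-J(0),\qquad G(0,y)=2\max\{I_f(y),I_g(y)\}.\tag{A1}$$

We call $A$ *dominated* at height $y$ if it has two continuous transverse invariant line fields $u_+,u_-$ on that circle, and some iterate stretches unit vectors of $u_+$ strictly more than those of $u_-$. We use the following published results, all of which allow singular matrices.

- **(F1)** For analytic matrix functions at irrational frequency, the exponents depend continuously on the matrix function. The top exponent is convex and piecewise affine in $y$ [15, Theorems 1.3–1.5].
- **(F2)** At irrational frequency, domination at height $y$ holds if and only if the two exponents differ there and the top one is affine near $y$ [15, Theorem 1.2]. For $A$, the first condition is $G>J$.
- **(F3)** Domination persists under uniformly small changes of the matrix function and small changes of the frequency, including to rational values. The fields $u_\pm$ vary continuously under these changes and are holomorphic in $\theta$ [15, Secs. 1 and 3].
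- **(F4)** A Jacobi operator with continuous coefficients over a minimal base has $E\notin\Sigma$ if and only if its cocycle (3) is dominated [16].

In (F4) our base is the translation by $(\alpha/2,1)$ on $(\mathbb R/2\pi\mathbb Z)\times\mathbb Z_2$, and $A$ is the second iterate. A splitting for $A$ extends to the intermediate bond by taking the image of $u_+$ under $B_1$ and the preimage of $u_-$ under $B_2$. Thus $E\notin\Sigma$ if and only if $A$ is dominated at $y=0$.

Near a dominated circle, represent $u_+$ by a nonvanishing periodic holomorphic vector and write $A(\theta)u_+(\theta)=\mu(\theta)u_+(\theta+\alpha)$. Then $G$ is the mean of $\ln|\mu|$, so

$$\partial_yG=-\operatorname{wind}\mu,\tag{A2}$$

where the winding number is taken as $\operatorname{Re}\theta$ increases by $2\pi$.

**Lemma 1.** *(a) $G$ is even in $y$, and its slopes for $y>0$ belong to $\{0,1,2\}$. Moreover,*

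$$G(E,y)\ge2\ln\frac{\max(V,W)}2+2y,\tag{A3}$$

*with equality for large $y$.*

*(b) If $E\in\Sigma$ and the slope at $y=0^+$ is zero, then $L(E)=0$. If $L(E)=0$, or if that slope is positive, then $E\in\Sigma$.*

*Proof.* Evenness follows from $A(\bar\theta)=\overline{A(\theta)}$. On an affine piece, either $G\equiv J$, or $G>J$ on a subinterval, where (F2) and (A2) apply. In both cases the slope is an integer.

As $\operatorname{Im}\theta\to\infty$,

$$e^{2i\theta}A(\theta)\to-\tfrac14e^{-i\alpha}\operatorname{diag}\left(W^2,\ V^2e^{-2i\delta}\right).\tag{A4}$$

By (F1), the right side of (A3) is the asymptote of $G$. Convexity and integer slopes now give (a). Part (b) combines (F2), (F4) and evenness. ∎

Equation (7) is (A3) at $y=0$.

*Proof of Proposition 1.* Here $\tilde w=W/2$ and $W\ge2\tilde v\ge V$. Equation (7) gives $L(E)\ge\ln(W/2\tilde v)=L(0)$. By (A1), $G(0,y)=2\ln(W/2)+2|y|$, so $0\in\Sigma$ by Lemma 1(b). ∎

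## Appendix B: Four sign invariants

In this Appendix $\sin\delta=0$ and $E$ is real. The use of periodic traces follows Refs. [4,17]. The signs play a role similar to that of parity eigenvalues in band topology [18].

### Mirror identity

Since $f$ and $g$ are even and real on the real axis,

$$\operatorname{Re}x_j\in\{0,\pi\}\quad\Longrightarrow\quad t_{j-l}=\overline{t_{j+l}}\ \text{ for all }l.\tag{B1}$$

This defines four vertical *mirror lines* in the $\theta$ plane. For $\chi\in\{0,\pi\}$, the line $f_\chi$ is $\operatorname{Re}x_0=\chi$, and the line $g_\chi$ is $\operatorname{Re}x_1=\chi$.

Temporarily replace $\beta$ by a reduced fraction $p/q$, and let $M_j=B_{j+2q}\cdots B_{j+1}$. Write $\sigma$ for the Pauli matrix $\sigma_x$ and $\operatorname{adj}$ for the adjugate. On a mirror line of bond $j$, Eq. (B1) gives

$$\sigma(\operatorname{adj}B_{j+l})\sigma=\begin{pmatrix}E&-t_{j+l}\\ t_{j+l-1}&0\end{pmatrix}=\overline{B_{j+1-l}}.$$

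Multiplying over $l=1,\dots,2q$ and using periodicity yields

$$\sigma(\operatorname{adj}M_j)\sigma=\overline{M_j}.\tag{B2}$$

In particular, the trace is real.

Suppose the eigenvalues of $M_j$ satisfy $|\nu_+|>|\nu_-|$, and let $M_ju=\nu_+u$ with $u=(u_1,u_2)^T\neq0$. Then $(\operatorname{adj}M_j)u=\nu_-u$, so (B2) gives $M_j\sigma\bar u=\bar\nu_-\sigma\bar u$. Hence $\sigma\bar u$ spans the other eigenline. Its independence from $u$ means exactly that

$$|u_1|\ne|u_2|.\tag{B3}$$

This argument also covers singular $M_j$.

### Definition of the signs

Return to irrational $\beta$. Call a height $y>0$ *admissible* if $y\ne y_f,y_g$ and $A$ is dominated there. The invariant lines are then $u_\pm$ at bond 0 and $B_1u_\pm$ at bond 1.

On each mirror line, take a vector $u$ in the dominant line of the corresponding bond and set

$$\tau=\operatorname{sgn}(|u_1|-|u_2|).$$

For nearby rational frequencies, $\sigma\bar u$ spans the subdominant line. By (F3), this remains true in the limit $p/q\to\beta$, so $\tau\ne0$.

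We thus obtain four signs, listed in the order $(f_0,f_\pi,g_0,g_\pi)$. They are unchanged by small changes of $E$ or of the frequency.

### Values in two limits

The cell matrix based at bond 1 is $B_3B_2$, which has the form (4) with the two hoppings exchanged. At $E=0$ both cell matrices are diagonal, so

$$\tau=(-,-,+,+)\qquad\text{if }E=0\text{ and }I_f(y)>I_g(y).\tag{B4}$$

For $V\ne W$, Eq. (A4), its analogue for $B_3B_2$, and (F3) show that all large heights are admissible. At those heights,

$$\tau=(+,+,-,-)\ \text{ if }W>V,\qquad \tau=(-,-,+,+)\ \text{ if }W<V.\tag{B5}$$

### How the signs can change

**Lemma 2.** *Let $y_1<y_2$ be admissible heights at which $G$ has slopes $n_1,n_2$.*

*(a) If $n_2=n_1+1$, at most one sign differs between the two heights.*

*(b) If $n_2=n_1$ and $y_1<y_f<y_2$, then $\tau=+$ at both heights on one of the lines $f_0,f_\pi$.*

*Proof.* Take $p/q$ in lowest terms, with $q$ odd, so close to $\beta$ that domination, the signs and $\operatorname{wind}\mu$ are unchanged at both heights.

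*Step 1: a real polynomial.* Let $P=\operatorname{tr}M_0=\operatorname{tr}M_1$ and $Q=t_0t_1\cdots t_{2q-1}$, so that $\det M_j=Q^2$. Both $P$ and $Q$ are trigonometric polynomials invariant under $\theta\to\theta+2\pi p/q$. They are therefore Laurent polynomials in $Z=e^{-iq\theta}$. By (B1) and (B2) they are real for $Z>0$, so their coefficients are real.

The eigenvalues of $M_j$ have equal moduli exactly when

$$F_\kappa(Z):=P(Z)-2\kappa Q(Z)=0\quad\text{for some }\kappa\in[-1,1].\tag{B6}$$

This criterion also holds where $Q=0$.

*Step 2: counting zeros.* On either dominated circle $|Q|<|\nu_+|$. With $\kappa=\cos k$,

$$F_\kappa=\nu_+\left(1-e^{ik}Q/\nu_+\right)\left(1-e^{-ik}Q/\nu_+\right).$$

The last two factors have positive real part. Hence $F_\kappa$ winds like $\nu_+=\prod_{m=0}^{q-1}\mu(\theta+2\pi mp/q)$.

As $\operatorname{Re}\theta$ increases by $2\pi$ at height $y_i$, this product winds $-qn_i$ times by (A2), while $Z$ winds $-q$ times. By the argument principle, every $F_\kappa$ has exactly $n_2-n_1$ zeros in the annulus $e^{qy_1}<|Z|<e^{qy_2}$.

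*Step 3: transporting the signs.* Because $q$ is odd, the four mirror lines map to the real $Z$ axis, with

$$\operatorname{sgn}Z=\left(+,\ -,\ (-1)^p,\ -(-1)^p\right)\quad\text{on }(f_0,f_\pi,g_0,g_\pi).\tag{B7}$$

The real axis meets the annulus in two segments. Suppose one of them contains no zero of any $F_\kappa$. Along the two mirror lines that map to it, the dominant eigenline is continuous and satisfies (B3). Their signs therefore agree at $y_1$ and $y_2$.

*Step 4: proof of (a).* Each $F_\kappa$ has one zero in the annulus. It is real, because nonreal zeros come in conjugate pairs. It depends continuously on $\kappa$, so it stays in one segment. By Step 3, the set $S$ of changed signs lies in one of the two pairs defined by (B7):

- For even $p$, either $S\subset\{f_0,g_0\}$ or $S\subset\{f_\pi,g_\pi\}$.
- For odd $p$, either $S\subset\{f_0,g_\pi\}$ or $S\subset\{f_\pi,g_0\}$.

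Both parities are available: take a large prime $q$, and $p=\lfloor q\beta\rfloor$ or $\lfloor q\beta\rfloor+1$. The set $S$ is the same for both, since the signs equal those at $\beta$. A pair of the first kind meets a pair of the second kind in one element. Hence $|S|\le1$.

*Step 5: proof of (b).* There are no zeros in the annulus, so each sign is constant along its mirror line between $y_1$ and $y_2$. Since $y_f>0$, the function $f$ vanishes at $\pi+iy_f$ if $\cos\delta=1$, and at $iy_f$ if $\cos\delta=-1$. This point lies on $f_\pi$ or $f_0$.

At that point $t_{2q}=t_0=0$, so the second row of $M_0$ vanishes. The dominant eigenvalue is nonzero, so its eigenvector is $(1,0)^T$. The sign on that line is therefore $+$. ∎

## Appendix C: Proof of Theorem 1

Shifting the unit cell by one site exchanges $(v,V)$ with $(w,W)$ and preserves $L$ and $\Sigma$. It suffices to prove each statement for one of the two orderings.

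**Part (a).** We show that $L(E)\ge\ln(V/2\tilde w)$. We may assume $V>2\tilde w$, which implies $V>W$ and $\tilde v>\tilde w$. If $y_f=0$, the claim is Eq. (7), so let $y_f>0$.

At this height $I_f(y_f)=\ln\tilde v>I_g(y_f)$. Hence (A3) gives

$$G(E,y_f)\ge2\ln\tilde v>J(y_f).\tag{C1}$$

Suppose $G$ had slope 2 somewhere below $y_f$. It would then have slope 2 at all greater heights. By (C1) and (F2), a height $y_1$ slightly below $y_f$ would be admissible. Apply Lemma 2(b) with $y_2$ large. It gives a sign $+$ on $f_0$ or $f_\pi$, which contradicts (B5).

The slope is therefore at most 1 on $(0,y_f)$, and

$$G(E,0)\ge2\ln\tilde v-y_f=\ln\tilde v+\ln(V/2).$$

Subtracting $J(0)=\ln(\tilde v\tilde w)$ proves (a).

**Part (b), strict case.** Let $\tilde v>\tilde w$ and $W>V$. Then $\tilde v>W/2>V/2$, so $y_f>0$. By (A1), $G(0,y)$ is constant near $y=0$ and $L(0)>0$. Lemma 1(b) gives $0\notin\Sigma$. Let $E_g$ be the smallest positive point of $\Sigma$.

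Fix $E\in[0,E_g)$. By (F4), (F3) and compactness, there is a strip around $y=0$ in which $A$ is dominated for all energies in $[0,E]$. Choose an admissible height $y_1$ in this strip with $I_f(y_1)>I_g(y_1)$. The slope at $y_1$ is 0. By (B4) and continuity in the energy, the signs there are $(-,-,+,+)$.

At a large height $y_3$, the slope is 2 and the signs are $(+,+,-,-)$ by (B5). All four signs differ between $y_1$ and $y_3$.

Suppose $G>J$ somewhere on a piece of slope 1. By (F2), that piece contains an admissible height $y_2$. Applying Lemma 2(a) to $(y_1,y_2)$ and to $(y_2,y_3)$ allows at most two sign changes. This is a contradiction, so $G=J$ on any piece of slope 1.

It follows that, for $y\ge0$,

$$G(E,y)=\max\left\{G(E,0),\ J(y),\ 2\ln\tfrac W2+2y\right\}.\tag{C2}$$

Indeed, $G$ is at least each of the three terms, and it equals one of them on each affine piece. By (F1), Eq. (C2) also holds at $E=E_g$.

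If $L(E_g)>0$, then $G(E_g,0)>J(0)>2\ln(W/2)$. Equation (C2) then makes the initial slope zero, which contradicts Lemma 1(b). Hence $L(E_g)=0$. Chiral symmetry gives the same at $-E_g$.

**Part (b), equality.** If $\tilde v=\tilde w$, then $L(0)=0$, and $0\in\Sigma$ by Lemma 1(b).

If $W=V$ and $\tilde v>\tilde w$, take $W_n\downarrow V$. The corresponding gap edges are bounded and have zero exponent. By (F1), any limit point has zero exponent at $W=V$. It belongs to $\Sigma$ by Lemma 1(b).

**Part (c).** Now $y_f,y_g>0$, so $J$ is constant near zero. By (C2), $G(E_g,\cdot)$ is constant on some interval $[0,y_0]$.

For $E$ near $E_g$, (F1) gives $G(E,y_0)-G(E,0)<y_0$. The initial slope is a nonnegative integer, so convexity forces it to be zero. If $E\in\Sigma$, Lemma 1(b) then gives $G=J$ near $y=0$, which means that $E$ is extended. Since $\Sigma$ is the support of the density of states, every neighborhood of $E_g$ has positive weight. ∎

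## Appendix D: Proof of Theorem 2

The spectrum lies within distance $V+w+W$ of $\pm v$. By chiral symmetry it suffices to take $E=v+\varepsilon$ with $|\varepsilon|\le V+w+W$.

Eliminating the $B$ sublattice leads to the matrices

$$C(\theta)=\begin{pmatrix}E^2-v_0^2-w_{-1}^2&-v_{-1}w_{-1}\\ v_0w_0&0\end{pmatrix},\qquad K(\theta)=\begin{pmatrix}E&-v_0\\0&w_0\end{pmatrix},$$

which satisfy $C(\theta+\alpha)K(\theta)=K(\theta+\alpha)A(\theta)$. For $E\ne0$, the matrix $K$ is invertible away from the heights $\pm y_g$. So $C$ has exponent $G(E,y)$ at all other heights, and at $\pm y_g$ by continuity.

As $v\to\infty$,

$$\frac Cv\to C_\infty=\begin{pmatrix}2\varepsilon-2V\cos(\theta+\delta)&-w_{-1}\\ w_0&0\end{pmatrix}.$$

Let $G_\infty(\varepsilon,y)$ be its exponent. By (F1), $G-\ln v\to G_\infty$ uniformly on compact sets of $(\varepsilon,y,w,W)$. Also $\tilde v/v\to1$.

The limit is an extended Harper model with a phase offset, which we treat by the method of Ref. [19]. The coefficient of $e^{-i\theta}$ in $C_\infty$ has trace $-Ve^{-i\delta}$ and determinant $W^2/4$. Its eigenvalues are $-\frac W2\xi^{\pm1}$, where

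$$\tfrac12(\xi+\xi^{-1})=e^{-i\delta}/\gamma.$$

The identity $|\cosh z+1|+|\cosh z-1|=2\cosh(\operatorname{Re}z)$ shows that $\big|\ln|\xi|\big|=\ell$.

The argument of Lemma 1 now applies with slopes 0 and 1. Since $\det C_\infty=w_0w_{-1}$, it gives

$$G_\infty(\varepsilon,y)=\max\left\{G_\infty(\varepsilon,0),\ \ln\tfrac W2+\ell+|y|\right\},\qquad G_\infty(\varepsilon,0)\ge\ln\tilde w.\tag{D1}$$

Using $\ln\tilde w=\ln(W/2)+y_g$, we obtain, uniformly on compact parameter sets,

$$\Lambda\ge\ell-y_g-o(1)\qquad(v\to\infty).\tag{D2}$$

**Part (a).** Rescale the energy so that $W=1$. Then $w$ lies in the compact interval $[0,1]$ and $y_g=0$. Equation (D2) gives $\Lambda\ge\ell/2$ for all $v\ge1/c$, with $c<1$ independent of $w$. The chain is trivial because $\tilde w=W/2<v/2\le\tilde v$.

**Part (b).** Here $\cosh y_g=w/W$. If $W>w/\cosh\ell$, then $y_g<\ell$, and (D2) gives $\Lambda>0$ for large $v$.

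If $W<w/\cosh\ell$, put $y_0=y_g-\ell>0$. By (D1), $G_\infty$ is constant on $[0,y_0]$. For large $v$ it follows that $G(E,y_0)-G(E,0)<y_0$ throughout $\Sigma$. As in the proof of Theorem 1(c), every spectral energy is then extended. ∎
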